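# Link conditions for arbitrary ordered simplicial complexes, and convex bicombings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haettel characterized the complexes with ordered or cyclically ordered simplices that locally have a unique convex geodesic bicombing (are locally CUB). He assumed that the complex is flag, locally a poset and locally finite-dimensional. We give necessary and sufficient link conditions with none of these three hypotheses.

For complexes with arbitrary norms and finitely many shapes, we show that CUB is equivalent to the existence of a conical bicombing. We also answer two questions of Descombes and Lang: a proper space with a conical bicombing has a consistent convex one, whereas a complete space need not have any convex one.

## Introduction

Gromov's link condition decides whether a cube complex is nonpositively curved, and it applies to every cube complex, with no restriction on dimension [Le]. Haettel found a simplicial counterpart. His complexes have cyclically ordered simplices (type A) or totally ordered simplices (type C), with natural polyhedral norms.

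**Theorem** ([H, Theorems A and B]). *Let $X$ be of type A or C. Assume that $X$ is flag, locally finite-dimensional, and that the star of every vertex is a poset. Then $X$ is locally CUB if and only if these posets have no bowtie and, in type C, satisfy a flag condition.*

These hypotheses exclude natural CUB spaces. In type A, the poset hypothesis forces the links of a 2-complex to be bipartite, which rules out the triangulation of the plane with all degrees 7. In type C it already fails for the standard triangulation of $\mathbb R^2$, and Garside complexes receive a separate treatment in [H]. We remove all three hypotheses. Here is a loose form of Theorems A and B below.

**Theorem** (Link conditions). *A complex of type A is locally CUB if and only if every vertex link is flag, is transitive at its middle vertices, has its induced 4-cycles filled from the middle, and has no induced 5-cycle.*

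*A complex of type C is locally CUB if and only if the intervals around every vertex form a semilattice with the flag condition.*

The uniqueness of the bicombing is the main difficulty in [H], where it is obtained by bounding a combinatorial dimension. We give a short proof that works for all norms and in all dimensions. Uniqueness was previously known for finite combinatorial dimension [DL], convex bodies [BM], locally finite polyhedrally normed complexes without free faces [H], and $\ell^p$ CAT(0) cube complexes [HHP].

Haettel also shows that a type A complex failing his condition has no local conical bicombing. This reflects a general fact: conical bicombings can be upgraded to convex ones, both in normed complexes (Theorem C) and in all proper spaces (Theorem D). The proper case was asked in [DL] and [BM, Question 1.2]. The best earlier result, due to Basso [B, Theorem 1.4], gives a consistent bicombing whose convexity is known only for pairs of lines of equal length.

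Several tools are borrowed. The space $M(L)$ of Section 3 is Haettel's affine version of a lattice, and the injectivity in Proposition 3.4 is due to him in the graded case [H2]. Discrete chains of midpoints appear in [DL] and [B]. Our barycenter is a variant of those in [N, D], built from random averages in the spirit of [S]. Perron's method and the doubling of variables come from the theory of viscosity solutions [CIL].

Section 1 sets up normed complexes and proves uniqueness. Section 2 contains the precise statements. Section 3 constructs geodesics over lattices and semilattices, and Section 4 studies how geodesics can break. The link conditions are proved in Section 5, and Theorems C and D in Section 6. Section 7 gives applications.

## 1. Bicombings and normed complexes

### 1.1. Bicombings

A *bicombing* chooses for all points $x,y$ a constant speed geodesic $\sigma(x,y,\cdot):[0,1]\to X$, called a *line*. It is *conical* if
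$$d(\sigma(x,y,t),\sigma(x',y',t))\le(1-t)d(x,x')+t\,d(y,y').$$
Balls are then $\sigma$-convex. As in [H], a *convex bicombing* is a conical bicombing that is also reversible and consistent: reversals and subpaths of lines are lines. The distance between two lines is then a convex function.

A space is *CUB* if it and each of its balls have a unique convex bicombing. It is *locally CUB* if every point has a CUB neighbourhood. A curve is *straight* if its distance to every point is convex. Straight curves are constant speed geodesics [DL, Section 3].

We use four known results.

- **(R1)** [L, Proposition 3.8] Injective (equivalently, hyperconvex) spaces are complete and geodesic, and have a conical bicombing invariant under all isometries.
- **(R2)** [M, Theorem 1.1] Suppose that every point of a complete, simply connected space is the centre of an open ball with a convex bicombing, and that these bicombings agree on overlaps. Then the length metric has a convex bicombing whose lines locally follow the given ones.
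- **(R3)** [BM, Theorem 1.4] A conical bicombing on a ball $B(p,2r)$ of a finite-dimensional normed space is affine on $B(p,r)$.
- **(R4)** [DL, Proposition 4.3] In a space of finite combinatorial dimension, such as the injective hull of a finite space, two points are joined by at most one straight curve.

### 1.2. Norms on simplicial complexes

As in the definition of the metrics in [H], all complexes have *finite simplices*. By this we mean that there is no infinite strictly increasing sequence of simplices. The dimension may be unbounded near a vertex.

A *normed complex* is a connected simplicial complex with compatible norms on its simplices, such that barycentric coordinates are uniformly Lipschitz on simplices. It carries the length metric $d$.

For a simplex $F$, the *tangent cone* $T_F$ consists of the weight functions $q$ on vertices with total weight $0$, nonnegative outside $F$, such that $F\cup\operatorname{supp}q$ is a simplex. It has one conical *cell* for each simplex containing $F$, and it carries the length metric. We have $d(0,q)=\|q\|$, because $q\mapsto\|q\|$ is 1-Lipschitz on cells. The *spine* of $T_F$ consists of the weights supported on $F$.

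Let $p$ have *carrier* $F$, that is, lie in the relative interior of $F$. Short paths from $p$ stay in simplices containing $F$. So $q\mapsto p+q$ is an isometry between sufficiently small balls around $0$ and $p$. We call such balls *small*. In the same way, $T_F$ is locally modelled on the $T_{F'}$ with $F'\supset F$.

In type C each simplex is totally ordered, and in type A it is cyclically ordered, compatibly with faces. A *slot* of a simplex is a pair of consecutive vertices. A tangent vector gives each slot a *height*.

- In type C, the height is the total weight of the vertices after the slot. The norm is the largest absolute value of a height.
- In type A, heights are defined up to a common constant: passing a vertex lowers the height by its weight. The norm is the largest height minus the smallest.

These are the norms of [H, Section 3].

Let $K$ be a complex with ordered simplices, and form the join $o*K$ with $o$ placed first. We write $A(K)$ and $C(K)$ for the tangent cone at $o$, in types A and C respectively. Their points are the nonnegative weight functions $p$ on simplices of $K$. The total weight is $|p|=d(0,p)$, and we identify a vertex with the weight 1 on it.

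Let $\psi_I(p)$ be the weight of a set $I$ of vertices. It is 1-Lipschitz on $A(K)$ if $I$ meets each simplex in an interval. It is 1-Lipschitz on $C(K)$ if $I$ meets each simplex in a final segment.

### 1.3. Uniqueness

A *segment* is an affinely parametrized, possibly constant, path in a cell. A subset $Y$ of a normed complex or tangent cone is *thick* if:

- it meets each cell in a convex set;
- every segment of $Y$ lies in a maximal cell $S$ such that $Y\cap S$ has nonempty interior in $S$.

The whole space and its small balls are thick. A curve $\gamma$ in $Y$ is *taut* if $d(\gamma(t),\alpha(t))$ is convex for every segment $\alpha$ of $Y$, on the common interval of definition. Taut curves are straight.

**Proposition 1.1.** *Let $Y$ be thick.*

1. *Taut curves are piecewise affine, and the distance between two of them is convex.*
2. *$Y$ has a convex bicombing if and only if any two points are joined by a taut curve. In that case the lines are the taut curves, all segments are lines, and $Y$ is CUB.*

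*Proof.* (1) Let $\gamma$ be taut. For $t$ close to $t_0$, a segment $\alpha$ of $Y$ joins $\gamma(t_0)$ to $\gamma(t)$. The convex function $d(\gamma,\alpha)$ vanishes at $t_0$ and $t$, so $\gamma=\alpha$ in between. By compactness, $\gamma$ has finitely many breakpoints.

Let $\gamma'$ also be taut. For all but finitely many $\varepsilon$, the curves $\gamma$ and $\gamma'(\cdot+\varepsilon)$ never break at the same time. Near each time one of them is a segment, so their distance is convex. Now let $\varepsilon\to0$.

(2) By (1), a taut curve is determined by its endpoints. So if taut curves always exist, they form a convex bicombing.

Conversely, let $\sigma$ be a convex bicombing. By (R3), a segment in the interior of $Y\cap S$, with $S$ maximal, is locally a line. Its distance to any line is therefore convex. By thickness every segment of $Y$ is a limit of such segments. So lines are taut, segments are lines, and $\sigma$ is unique.

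It remains to show that a ball $B$ of $Y$, with centre $c$ and radius $r>0$, is thick. It meets cells in convex sets. Let $\alpha$ be a segment of $B$ with midpoint $p$. The line from $p$ to $c$ begins with a segment $[p,p']$ where $d(c,p')<r$. This segment lies in a maximal cell $S$ such that $Y\cap S$ has interior. Then $S$ contains $\alpha$, and the interior points of $Y\cap S$ near $p'$ lie in $B$. ∎

**Corollary 1.2.** *A point with carrier $F$ has a neighbourhood with a convex bicombing if and only if $T_F$ has a convex bicombing. In that case small balls around the point are CUB, and $T_{F'}$ has a convex bicombing for all $F'\supset F$.*

*In particular, $X$ is locally CUB if and only if $T_x$ has a convex bicombing for every vertex $x$.*

*Proof.* Suppose that a small ball $B\subset T_F$ around $0$ has a convex bicombing. Let $\gamma$ be taut in $B$, and let $0<\lambda<1$. The line of $B$ joining the endpoints of $\lambda\gamma$ stays in $\lambda B$, so it equals $\lambda\gamma$ by uniqueness in $\lambda B$. Hence $\gamma$ is taut in $\lambda^{-1}B$ for every $\lambda$, and so in $T_F$. By dilation, taut curves join all pairs of points of $T_F$. The rest follows from Proposition 1.1 and the convexity of balls. ∎

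## 2. Statements of the main results

A *bowtie* in a poset consists of elements $a,a'<c,c'$ with no $y$ such that $a,a'\le y\le c,c'$. Two elements are *compatible* if they have a common upper bound.

### 2.1. Type A

Cutting the cyclic orders at a vertex $x$ orders the simplices of its link $K$, and $T_x=A(K)$. A vertex $v$ of $K$ is *middle* if $K$ has a triangle $u<v<w$.

**Theorem A.** *A complex of type A is locally CUB if and only if every vertex link $K$ satisfies the following.*

- **(A1)** *$K$ is flag.*
- **(A2)** *If $v$ is middle and $u<v$, $v<w$ are edges, then $\{u,v,w\}$ is a triangle.*
- **(A3)** *For every induced 4-cycle $a,c,a',c'$, some vertex $y$ adjacent to all four satisfies $a,a'<y<c,c'$ or $c,c'<y<a,a'$.*
- **(A4)** *$K$ has no induced 5-cycle.*

If $K$ is the order complex of a poset, then (A1), (A2) and (A4) are automatic, and (A3) says that there is no bowtie. This recovers [H, Theorem A].

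### 2.2. Type C

Let $Q_x$ be the set of *intervals around $x$*: the pairs $(y,z)$ such that $y\le x\le z$ in some simplex. Write $(y,z)\preceq(y',z')$ if $y'\le y\le x\le z\le z'$ in some simplex.

**Theorem B.** *A complex of type C is locally CUB if and only if the following hold at every vertex $x$.*

- **(C1)** *The relation $\preceq$ is a partial order, and the vertices occurring in any chain span a simplex.*
- **(C2)** *$Q_x$ has no bowtie.*
- **(C3)** *Any three pairwise compatible elements of $Q_x$ have a common upper bound.*

*In that case the complex is also locally injective.*

If the complex is flag and a local poset, (C1) is automatic, and $Q_x$ is the product of the ascending star and the reversed descending star. This recovers [H, Theorem B].

### 2.3. Conical bicombings

**Theorem C.** *A normed complex with finitely many shapes of simplices is CUB (resp. locally CUB) if and only if it has (resp. locally has) a conical bicombing.*

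**Theorem D.**

1. *Every proper metric space with a conical bicombing $\sigma$ has a convex bicombing, invariant under all isometries that preserve $\sigma$.*
2. *There is a complete bounded space with a conical bicombing in which two points are joined by no straight curve. It has no convex bicombing, even if consistency and reversibility are dropped.*

## 3. Lattices and semilattices

We will recognize length metrics by the following remark.

**Lemma 3.1.** *Let $D$ be a geodesic metric on a tangent cone that agrees with the norm on each cell. Suppose that every point shares a cell with all points $D$-close to it. Then $D=d$.*

*Proof.* The triangle inequality gives $D\le d$. By compactness, a $D$-geodesic can be subdivided so that consecutive points share a cell. This gives $d\le D$. ∎

### 3.1. Lattices

Let $L$ be a bounded lattice without infinite chains; it is complete. Let $M(L)$ be the set of left-continuous nonincreasing maps $p:\mathbb R\to L$ that equal $1$ near $-\infty$ and $0$ near $+\infty$. These are step functions. Put $(p+r)(h)=p(h-r)$, and
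$$\varphi_a(p)=\sup\{h:p(h)\ge a\}\quad(a\ne0),\qquad \chi_a(p)=\sup\{h:p(h)\not\le a\}\quad(a\neq1).$$
The number $\delta(p,q)=\min\{r:p\le q+r\}$ satisfies
$$\delta(p,q)=\max_a\,(\varphi_a(p)-\varphi_a(q))=\max_a\,(\chi_a(p)-\chi_a(q)).\tag{3.1}$$
In the first maximum it suffices to let $a$ range over the values of $p$, and in the second over the values of $q$.

A curve is *good* if all $\varphi_a$ are concave and all $\chi_a$ are convex along it. By (3.1), good curves are straight for the metric $\max(\delta(p,q),\delta(q,p))$.

**Proposition 3.2.** *Any two points $p,q\in M(L)$ are joined by a good curve.*

*Proof.* Let $\mathcal S$ be the set of maps $\gamma:[0,1]\to M(L)$ with $\gamma(0)\le p$, $\gamma(1)\le q$ and all $\chi_a\circ\gamma$ convex. For large $r$ it contains $\gamma_0(t)=(p-rt)\vee(q-r(1-t))$, which joins $p$ to $q$.

The function $\chi_0$ is bounded above on $\mathcal S$, so $\mathcal S$ has a pointwise supremum $\gamma$ with values in $M(L)$. Each $\chi_a$ preserves suprema. Hence $\gamma\in\mathcal S$, and $\gamma$ joins $p$ to $q$.

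Fix $a\neq0$ and $t_0<t_1$. Let $\ell$ be the affine function agreeing with $\varphi_a\circ\gamma$ at $t_0$ and $t_1$. For large $R$, let $e(t)$ equal $1$ on $(-\infty,-R]$, $a$ on $(-R,\ell(t)]$, and $0$ afterwards. Each $\chi_b\circ e$ is affine, and $e(t_i)\le\gamma(t_i)$ for $i=0,1$. So replacing $\gamma$ by $\gamma\vee e$ on $[t_0,t_1]$ gives an element of $\mathcal S$. By maximality $e\le\gamma$ on $[t_0,t_1]$. Thus $\varphi_a\circ\gamma$ is concave. ∎

**Corollary 3.3.** *Let $K$ be the order complex of $L\setminus\{0,1\}$. Then $A(K)$ has a convex bicombing. Moreover, if $d(p,q)<|p|+|q|$, then*
$$\min\operatorname{supp}p\le\max\operatorname{supp}q\quad\text{or}\quad\min\operatorname{supp}q\le\max\operatorname{supp}p.$$

*Proof.* Recording the lengths of the steps identifies $M(L)/\mathbb R$ with $A(K)$. By (3.1), the metric $D(p,q)=\delta(p,q)+\delta(q,p)$ agrees with the norm on cells. It is geodesic by Proposition 3.2. A step function close to $p$ takes all the values of $p$, so $D=d$ by Lemma 3.1.

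A segment lifts to a path in $M(L)$ whose values lie in a fixed chain, with $\varphi_a$ and $\chi_a$ affine for all $a$ in that chain. By (3.1), good curves therefore project to taut curves.

Finally, normalize $\varphi_1(p)=\varphi_1(q)=0$, and let $a=\min\operatorname{supp}p$. If $a\not\le\max\operatorname{supp}q$, then $\delta(p,q)\ge\varphi_a(p)-\varphi_a(q)=|p|$. The same holds with $p$ and $q$ exchanged. ∎

### 3.2. Semilattices

**Proposition 3.4.** *Let $P$ be a poset without infinite chains or bowties, in which any three pairwise compatible elements have an upper bound. Then the cone $C(P)$ over its order complex is injective and has a convex bicombing.*

*Proof.* Add a minimum to get $P_0=P\cup\{0\}$. A compatible pair has a unique minimal upper bound, since there is no bowtie. By the hypothesis on triples and the chain condition, every pairwise compatible family has a join. In particular meets exist.

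View $p\in C(P)$ as a left-continuous nonincreasing step function $(0,\infty)\to P_0$, eventually $0$, whose step lengths are its weights. Define $\varphi_a$ ($a\in P$) and $\chi_a$ ($a\in P_0$) as before, with $\sup\emptyset=0$. Let $\eta_a(p)$ be the weight of the vertices incompatible with $a$. At most one of $\varphi_a(p),\eta_a(p)$ is nonzero. Put $f_a=\varphi_a-\eta_a$.

*The metric.* Let $D(p,q)=\sup_a|f_a(p)-f_a(q)|$. It agrees with the norm on cells. We claim that $D(p,q)\le r$ if and only if, for all $h,h'>0$,
$$p(h+r)\le q(h),\qquad q(h+r)\le p(h),\qquad p(h),q(h')\text{ are compatible when }h+h'>r.\tag{3.2}$$
The direct implication follows by taking for $a$ the values of $p$ and $q$. Conversely, (3.2) gives $f_a(p)\ge f_a(q)-r$: use the second condition if $f_a(q)>r$, the third if $0<f_a(q)\le r$, and the first if $f_a(q)\le0$.

Suppose that $D(p_i,p_j)\le r_i+r_j$ for all $i,j$. By (3.2), the join $q(h)=\bigvee_ip_i(h+r_i)$ exists. Once made left-continuous, $q$ satisfies (3.2) with $p_j$ and $r_j$, for every $j$. So $D$ is hyperconvex. By (3.2) again, a point close to $p$ takes all the values of $p$. Hence $D=d$ by Lemma 3.1, and $C(P)$ is injective.

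Let $q$ be supported on a chain $a_1<\dots<a_k$. Put $a_0=0$, $H_i=\varphi_{a_i}(q)$ and $H_{k+1}=0$. Then (3.2) reads
$$d(p,q)=\max\Big(\max_{1\le i\le k}\big(H_i-f_{a_i}(p)\big),\ \max_{0\le i\le k}\big(\chi_{a_i}(p)-H_{i+1}\big)\Big).\tag{3.3}$$
Call a curve *good* if all $f_a$ are concave and all $\chi_a$ are convex along it. By (3.3), good curves are taut.

We show that good curves join all pairs of points. By Noetherian induction, we may assume this for $C(P_{>y})$, for every $y\in P$.

*Local existence away from $0$.* Let $p\ne0$ have support $y_1<\dots<y_k$, and put $y_0=0$. Cutting a step function near $p$ in the middle of the steps of $p$ gives a point of
$$M([y_0,y_1])\times\dots\times M([y_{k-1},y_k])\times C(P_{>y_k}).$$
Given two points near $p$, join them by a good curve in each factor. These curves are straight, so they stay near the components of $p$ and reassemble to a curve in $C(P)$. That curve is good, because near $p$ each function is read in one factor:

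- If $a\le y_i$ with $i$ minimal, then $f_a=\varphi_{a\vee y_{i-1}}$ in factor $i$.
- If $a\not\le y_k$ and $a$ is compatible with $y_k$, then $f_a=f_{a\vee y_k}$ in the last factor.
- If $a$ is incompatible with $y_i$ with $i$ minimal, then $f_a=-\chi_e$ in factor $i$. Here $e$ is the largest element of $[y_{i-1},y_i]$ compatible with $a$.
- If $y_i\not\le a$ with $i$ minimal, then $\chi_a=\chi_{a\wedge y_i}$ in factor $i$. If $y_k\le a$, then $\chi_a$ is read in the last factor.

*Global existence.* Segments issuing from $0$ are good, so let $p,q\ne0$. If $f_a(p)/|p|+f_a(q)/|q|\le0$ for all $a$, the constant speed broken line through $0$ is good.

Otherwise this sum is positive for some $a$, and we may assume $f_a(p)>0$. Choose $\kappa>0$ with $-f_a(q)/|q|<\kappa<f_a(p)/|p|$, and let $b=\min\operatorname{supp}q$. Since $f_b(q)=|q|$ and $f_b(p)\ge-|p|$, the function $G=f_a+\kappa f_b$ is positive at $p$ and $q$. Hence the closed set $Y=\{G\ge\min(G(p),G(q))\}$ contains $p,q$ and avoids $0$.

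By (3.3), $-f_a=\lim_{R\to\infty}(d(Ra,\cdot)-R)$, and similarly for $b$. So $Y$ is convex for the conical bicombing of (R1), and is therefore contractible. Good curves with endpoints in $Y$ stay in $Y$, so they form a local convex bicombing on $Y$. By (R2), a locally good curve joins $p$ to $q$, and such a curve is good. ∎

## 4. Breakpoints of geodesics

In this section $X$ is of type A or C. For $z\in T_F\setminus\{0\}$, consider the Busemann function
$$\beta_z(q)=\lim_{R\to\infty}\big(d(Rz,q)-R\|z\|\big).$$
It is 1-Lipschitz, positively homogeneous, and convex along straight curves.

The vertices of $F$ cut every simplex containing $F$ into *gaps*. There is an *inner* gap between any two consecutive vertices of $F$, and in type C there are also two *outer* gaps. Each vertex of the link of $F$ lies in a well-defined gap.

For $q\in T_F$ and an inner gap $i$, heights are nonincreasing along the gap. Let $h_i(q)$ and $l_i(q)$ be the first and last of them. Then $s_i=h_i-l_i$ is the total weight of the vertices in the gap.

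**Lemma 4.1.** *Let a taut curve pass, at an interior time, through a point with carrier $F$, where $|F|\ge2$. Let $q^-,q^+\in T_F$ be its backward and forward velocities.*

1. *In type C, $h_i(q^+)=-l_i(q^-)$ and $l_i(q^+)=-h_i(q^-)$ for every inner gap $i$.*
2. *In type A, $h_j(q^+)-l_i(q^+)=h_i(q^-)-l_j(q^-)$ for $i\neq j$.*
3. *We have $s_i(q^+)=s_i(q^-)$ for every inner gap, except in type A with $|F|=2$. In that case the two numbers $s_i$ are preserved up to order.*

*Proof.* By dilation, the broken line spanned by $q^\pm$ is straight in $T_F$. So $\beta_z(q^-)+\beta_z(q^+)\ge0$ for all $z$. We take $z$ in a cell containing $q^-$, with height $0$ on all slots not mentioned below.

(1) Give $z$ height $1$ on the first slot of gap $i$. Computing in the cell gives $\beta_z(q^-)\le-h_i(q^-)$. Let $y$ be the spine point with height $R$ on gap $i$ and $0$ elsewhere. For large $R$,
$$\beta_z(q^+)\le d(q^+,y)+\beta_z(y)\le(R-l_i(q^+))-R.$$
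Thus $h_i(q^-)+l_i(q^+)\le0$. Using height $-1$ on the last slot instead gives $l_i(q^-)+h_i(q^+)\ge0$. Exchanging $q^-$ and $q^+$ gives the opposite inequalities.

(2) Give $z$ height $1$ on the first slot of gap $i$, and $-1$ on the last slot of gap $j$. Then $\beta_z(q^-)\le l_j(q^-)-h_i(q^-)$. Passing through the spine point with heights $R$ and $-R$ on these gaps gives $\beta_z(q^+)\le h_j(q^+)-l_i(q^+)$. This proves one inequality. The other follows by exchanging $q^-$ with $q^+$ and $i$ with $j$.

(3) Type C follows from (1). In type A, (2) shows that $s_i+s_j$ is preserved for all $i\ne j$, which suffices when there are at least three gaps.

For two gaps, it remains to see that $\max_ks_k$ is preserved. If $s_i(q^-)>0$, give $z$ heights $1$ and $-1$ on the first and last slots of gap $i$. Then $\beta_z(q^-)\le-s_i(q^-)$. Also $\beta_z\le0$ on the spine, which is within $\max_ks_k(q^+)$ of $q^+$. So $s_i(q^-)\le\max_ks_k(q^+)$, and we conclude by symmetry. ∎

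**Lemma 4.2.** *Suppose that $|F|\ge2$ and that $T_F$ has a convex bicombing. Let $a,b$ be vertices of the link of $F$ in different gaps, with $a$ in an inner gap. In type A with $|F|=2$, assume also that $F\cup\{a,b'\}$ is a simplex for some $b'$ in the gap of $b$. Then $F\cup\{a,b\}$ is a simplex.*

*Proof.* Since simplices are finite, we may assume the lemma for all simplices strictly containing $F$. Let $i$ be the gap of $a$. Choose $p,q\in T_F$ whose supports outside $F$ are $\{a\}$ and $\{b\}$. In the exceptional case, give $p$ the support $\{a,b'\}$ instead. Let $\gamma$ be the line from $p$ to $q$, and let $s=s_i\circ\gamma$.

We first show that $s$ is convex. Its zeros are minima. At an interior time where $s>0$, the carrier of $\gamma$ cuts gap $i$ into at least two gaps. Let $j$ be the first and $k$ the last. The jump in the derivative of $s$ is $(h_j-l_k)(q^-)+(h_j-l_k)(q^+)$. By Lemma 4.1 this equals $s_j(q^-)+s_k(q^-)\ge0$.

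Next, $s>0$ on $[0,1)$. Otherwise, as $s(1)=0$, the function $s$ first vanishes at some $t_0<1$ and is zero afterwards. Then $i$ is a gap of the carrier of $\gamma(t_0)$, with $s_i(q^-)>0=s_i(q^+)$. By Lemma 4.1(3), we are in the exceptional case and $\gamma(t_0)$ is in the spine. So $\gamma$ is the segment from $p$ on $[0,t_0]$, and both gaps of $q^-$ have positive weight. This contradicts Lemma 4.1(3).

Choosing a vertex of positive weight in gap $i$ at each breakpoint, we get vertices $a=a_0,\dots,a_n$ such that each $F\cup\{a_r,a_{r+1}\}$, and also $F\cup\{a_n,b\}$, is a simplex. Suppose that $F\cup\{a_{r+1},b\}$ is a simplex and $a_r\ne a_{r+1}$. The lemma for $F\cup\{a_{r+1}\}$ shows that $F\cup\{a_r,a_{r+1},b\}$ is a simplex. Descending induction on $r$ concludes the proof. ∎

## 5. Proof of the link conditions

By Corollary 1.2, we must decide when $T_x$ has a convex bicombing.

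### 5.1. Type A

**Lemma 5.1.** *If $K$ satisfies (A1) and (A2), it has a double cover $\tilde K$ that is the order complex of a poset without infinite chains. The projection preserves or reverses the order of each simplex, and the deck involution $\iota$ reverses the order.*

*Proof.* Put $\epsilon_v=1$ if $v$ is middle and $\epsilon_v=-1$ otherwise. The vertices of $\tilde K$ are the pairs $(v,\pm1)$. Over an edge $u<v$, join $(u,\theta\epsilon_u)$ to $(v,\theta)$. Keep the orientation of the edge if $\theta=1$, and reverse it if $\theta=-1$.

The inner vertices of a simplex are middle. So each simplex has two lifts, one with its order kept and one with its order reversed.

If $v$ is not middle, then $(v,1)$ is the top of all its edges and $(v,-1)$ is the bottom of all its edges. If $v$ is middle, the edges at $(v,\theta)$ are all kept or all reversed. So (A2) gives transitivity. By (A1), chains are simplices, and in particular they are finite. ∎

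**The conditions are sufficient.** By (A1), (A3) and (A4), every closed edge path of length at most 5 in $K$ is null-homotopic. Hence
$$\text{no path of length at most }5\text{ in }\tilde K\text{ joins a vertex }v\text{ to }\iota v.\tag{5.1}$$
A bowtie of $\tilde K$ therefore projects to an induced 4-cycle. The vertex given by (A3) lifts to an element in the middle of the bowtie, which is absurd. So $\tilde K\cup\{0,1\}$ is a lattice, and Corollary 3.3 applies to $A(\tilde K)$.

Piecewise affine paths lift. So the distance between two points of $A(K)$ is the least distance between their lifts.

Let $p,q\in A(K)$. Join lifts of them by a line $\tilde\gamma$, choosing the lifts so that $\tilde\gamma$ avoids $0$ at interior times if possible. We show that its projection $\gamma$ is taut. Let $\alpha$ be a segment, with a lift $\tilde\alpha$ in the cell of a chain with extremities $v\le v'$. Then
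$$d(\gamma,\alpha)=\min(g_1,g_2),\qquad g_1=d(\tilde\gamma,\tilde\alpha),\qquad g_2=d(\tilde\gamma,\iota\tilde\alpha).$$
Both $g_1$ and $g_2$ are convex and at most $g=|\gamma|+|\alpha|$.

Suppose that $\tilde\gamma(t_0)\neq0$, and let $c$ be a vertex that stays in the support of $\tilde\gamma$ near $t_0$. If $g_1<g$ at some time near $t_0$, Corollary 3.3 puts $c$ within two edges of $v$ or $v'$. If $g_2<g$ at some time near $t_0$, it puts $c$ within two edges of $\iota v$ or $\iota v'$. By (5.1) these cannot both happen. So $d(\gamma,\alpha)$ coincides near $t_0$ with $g_1$ or with $g_2$, and is convex there.

Suppose that $\tilde\gamma(t_0)=0$ at an interior time, with $p\neq q$. By our choice, all four lifts of the broken line $p,0,q$ are lines. Their distances to $\tilde\alpha$ agree at $t_0$, and each of the two left derivatives is at most each of the two right derivatives. So $d(\gamma,\alpha)$ is also convex at $t_0$.

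Thus $\gamma$ is taut, and $A(K)$ has a convex bicombing.

**The conditions are necessary.** Suppose that $A(K)$ has a convex bicombing. If $c\in\operatorname{supp}z$, then $\beta_z(c)\le-1$. Hence $\beta_z\le0$ at every neighbour of $c$, and $\beta_z\le1$ at every vertex.

Let $I\supset\operatorname{supp}z$ meet each simplex in an interval. Since $\psi_I$ is 1-Lipschitz, $\beta_z\ge-\psi_I$. Moreover,
$$\beta_z(q)\le0\ \Longrightarrow\ \operatorname{supp}q\cup\{w\}\text{ is a simplex for some }w\in I.\tag{5.2}$$
Indeed, otherwise $\psi_I$ vanishes on a ball of radius $r>0$ around $q$, and then $d(Rz,q)\ge R|z|+r$ for large $R$.

*(A1).* If $c$ is adjacent to all vertices of a simplex $S$, then $\beta_c\le0$ on $S$ by convexity. Apply (5.2) to the barycenter of $S$, with $I=\{c\}$.

*(A2).* Let $u_0<v<w_0$ be a triangle, and let $u<v$ and $v<w$ be edges. Lemma 4.2 with $F=\{x,v\}$ shows first that $\{u_0,v,w\}$ is a triangle, and then that $\{u,v,w\}$ is one.

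For an edge $\{a,c\}$, let $[a,c]$ consist of $a$, $c$ and the vertices lying between them in some triangle. By (A1) and (A2), this set meets each simplex in an interval.

Now let $a,a'$ be distinct nonadjacent vertices with a common neighbour $c$. Let $m$ be the midpoint of the line joining them. By convexity, $\beta_a(m)\le0$, $\beta_{a'}(m)\le0$, and $\beta_{c'}(m)\le0$ for every common neighbour $c'$. By (5.2), every vertex of $\operatorname{supp}m$ is a common neighbour of $a$ and $a'$, and is adjacent or equal to every other common neighbour. Also $\beta_{a+c}(m)\le-\frac12$, so $\operatorname{supp}m$ contains a vertex $y\in[a,c]$.

*(A3).* Let $a,c,a',c'$ be an induced 4-cycle. The vertex $y$ is adjacent or equal to $c'$, so $y\notin\{a,c,c'\}$. Thus $y$ lies strictly between $a$ and $c$, and is adjacent to all four vertices. By (A2), $a'$ is on the same side of $y$ as $a$, and $c'$ is on the same side as $c$.

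*(A4).* Let $v_1,\dots,v_5$ be an induced cycle. Take $a=v_3$, $c=v_4$ and $a'=v_5$. The function $\beta_{v_1+v_2}$ is nonpositive at $a$ and $a'$, hence at $m$. By (5.2), $y$ is adjacent or equal to a vertex of $[v_1,v_2]$. By (A2), it is then adjacent or equal to $v_1$ or $v_2$.

So $y$ cuts the cycle into closed paths of length at most 4. These are null-homotopic by (A1) and (A3). Hence the cycle lifts to an induced 5-cycle of $\tilde K$. But along an induced cycle of length at least 4 in a poset, ascents and descents alternate, so the length is even. This contradiction proves Theorem A. ∎

### 5.2. Type C

Let $K$ be the complex with vertex set $Q_x\setminus\{(x,x)\}$ whose simplices are the families $(y_j,z_j)$ with
$$y_k\le\dots\le y_1\le x\le z_1\le\dots\le z_k$$
in a simplex of $X$. Map the vertex $(y,z)$ to the vector $(y-x)+(z-x)\in T_x$, and extend linearly.

The image cones subdivide the cells of $T_x$ according to the order of the absolute values of the heights. The heights of the image of a weight function are, up to sign, the weights of its final segments. So this map is an isometry $C(K)\to T_x$.

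Condition (C1) says that $K$ is the order complex of a poset. Proposition 3.4 thus shows that the conditions are sufficient, and that they imply local injectivity.

Conversely, suppose that $C(K)$ has a convex bicombing. We apply Section 4 to $o*K$.

*(C1).* Lemma 4.2 with $F=\{o,v\}$ shows that edges $u<v$ and $v<w$ span a triangle. This gives transitivity. For a chain $v_1<\dots<v_k$, induct on $k$ and take $F=\{o,v_2,\dots,v_{k-1}\}$.

In the resulting poset, $\beta_a\ge-\psi_{\ge a}$, and $\beta_a(c)\le-1$ for $c\ge a$. So $\beta_a(b)\le0$ whenever $a,b$ are compatible. For such a pair, let $m$ be the midpoint of the line from $a$ to $b$. Then $\beta_a(m)$ and $\beta_b(m)$ are at most $-\frac12$. Hence $y=\max\operatorname{supp}m$ is an upper bound of $a$ and $b$.

*(C3).* If $e$ is compatible with $a$ and with $b$, then $\beta_e(m)\le0$. If $e$ were incompatible with $y$, then $\psi_{\ge y}-\psi_{\ge e}$ would be 1-Lipschitz, giving $\beta_e(m)\ge\psi_{\ge y}(m)>0$. So $a,b,e$ have an upper bound.

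*(C2).* It suffices to show that $y\le c$ for every $c>a,b$. Let $\gamma_R$ be the line from $a+Rc$ to $b+Rc$, for $R\geq 0$.

Suppose that $c$ has positive weight all along $\gamma_R$. Where $\psi_{>c}>0$, the gap $j$ of the carrier that follows $c$ is inner. The derivative of $\psi_{>c}$ then jumps by $h_j(q^-)+h_j(q^+)=s_j(q^-)\ge0$, by Lemma 4.1. So $\psi_{>c}$ is convex along $\gamma_R$, and therefore zero. Since $\beta_c\le-R$ along $\gamma_R$, the weight of $c$ is in fact at least $R$.

The set of $R>0$ for which our supposition holds is thus open and closed, and it contains all large $R$. So every $\gamma_R$ with $R>0$ is supported on vertices $\le c$. Letting $R\to0$ gives $y\le c$. This proves Theorem B. ∎

## 6. From conical to convex bicombings

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$.

### 6.1. Normed complexes

*Proof of Theorem C.* Let $Y$ be the complex or a small closed ball in it, with a conical bicombing $\sigma$. Since there are finitely many shapes, $Y$ is complete [BH, I.7.13]. By Proposition 1.1 it suffices to join any $x,y\in Y$ by a taut curve.

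An *$n$-chain* is a map $u$ from an interval of $\frac1n\mathbb Z$ to $Y$ such that $u(t)=\sigma(u(t-\frac1n),u(t+\frac1n),\frac12)$ at inner points. The distance between two $n$-chains is a convex sequence.

There is an $n$-chain $u_n$ from $u_n(0)=x$ to $u_n(1)=y$. Indeed, by conicality the $n$-th iterate of the averaging map with these boundary values is a strict contraction. Comparison with constant chains shows that the points of $u_n$ are equally spaced on a geodesic, and we extend $u_n$ to this geodesic.

We claim that $(u_n)$ is uniformly Cauchy. Otherwise, two subsequences have distinct ultralimits $u,u'$ in the ultrapower $Y^\omega$. Call *segments* of $Y^\omega$ the ultralimits of segments of $Y$. Finiteness of the set of shapes has two consequences.

First, every point of $Y^\omega$ is represented by points whose nonzero barycentric coordinates are bounded below. So it is joined by segments to all nearby points.

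Second, let $(\alpha_k)$ be segments of $Y$ defined on a common interval and contained in maximal simplices $S_k$. Move $\alpha_k$ by a fixed small fraction towards the centre of a largest ball in $Y\cap S_k$. It is then uniformly far from the boundary of $Y\cap S_k$. By (R3), it restricts to an $n$-chain for all large $n$, uniformly in $k$. Letting the fraction tend to $0$, we see that $u$ and $u'$ are taut in $Y^\omega$.

The proof of Proposition 1.1(1) uses only the first property, so $u=u'$. This proves the claim. By the second property, applied to constant sequences, $\lim u_n$ is taut. ∎

### 6.2. Proper spaces

Let $X$ be proper, with a conical bicombing $\sigma$. To compare curves travelling at different speeds, we need a barycenter for which measures of different total masses can be compared.

**Lemma 6.1.** *There is a map $\operatorname{bar}$ from nonzero finitely supported positive measures to $X$ with the following properties. It is unchanged by rescaling the measure, and its value lies in every closed ball containing the support.*

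*Moreover, let $J$ be a finite set with weights $w_j>0$, let $J_1,J_2\subset J$ be nonempty, and let*
$$x=\operatorname{bar}\sum_{j\in J_1}w_j\delta_{a_j},\qquad x'=\operatorname{bar}\sum_{j\in J_2}w_j\delta_{a'_j}.$$
*Put $a_j=x$ for $j\notin J_1$ and $a_j'=x'$ for $j\notin J_2$. Then*
$$\sum_{j\in J}w_j\big(d(a_j,a'_j)-d(x,x')\big)\ge0.\tag{6.1}$$

*Proof.* For $0<\theta<1$, the map $g_a=\sigma(\cdot,a,\theta)$ is $(1-\theta)$-Lipschitz. Given $\mu$, let $A_1,A_2,\dots$ be independent with law proportional to $\mu$, and put
$$Z_\theta=\lim_{n\to\infty}g_{A_1}\circ\dots\circ g_{A_n}(z).$$
This limit does not depend on $z$, and lies in every closed ball containing $\operatorname{supp}\mu$.

Let $\Delta$ be the diameter of the support. Changing $A_k$ moves $Z_\theta$ by at most $\theta(1-\theta)^{k-1}\Delta$. By orthogonality of martingale differences, every 1-Lipschitz function of $Z_\theta$ has variance at most $\theta\Delta^2$. Since $X$ is proper, the laws of $Z_{1/n}$ converge weakly along $\omega$, and the limit is a Dirac mass. We call its point $\operatorname{bar}\mu$.

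To prove (6.1), normalize $\sum w_j=1$, and draw indices from $J$ independently with these probabilities. Build $Z$ and $Z'$ from this one sequence, using the identity map for indices outside $J_1$ and $J_2$ respectively. Then $Z$ and $Z'$ have the laws attached to the two measures.

Put $\hat a_j=a_j$ for $j\in J_1$ and $\hat a_j=Z$ otherwise, and define $\hat a_j'$ likewise. The law of $(Z,Z')$ is preserved by one more independent step. Since $Z=\sigma(Z,Z,\theta)$, conicality gives
$$\mathbb E\,d(Z,Z')\le(1-\theta)\,\mathbb E\,d(Z,Z')+\theta\sum_jw_j\,\mathbb E\,d(\hat a_j,\hat a'_j).$$
Simplify, divide by $\theta=1/n$, and take the limit along $\omega$. ∎

*Proof of Theorem D(1).* Let
$$H_n=\{\pm2^i3^j7^{-n}:0\le i,j<n\},\qquad\varepsilon_n=\max H_n\to0.$$
Given $x,y$ at distance $\Delta$, we look for $u_n:7^{-n}\mathbb Z\to X$ equal to $x$ for $t\le0$, equal to $y$ for $t\ge1$, and satisfying
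$$u_n(t)=\operatorname{bar}\sum_{h\in H_n}h^{-2}\delta_{u_n(t+h)}\qquad(0<t<1).$$
The random walk whose steps $h\in H_n$ have probabilities proportional to $h^{-2}$ leaves $(0,1)$ within $7^n$ steps with positive probability. By (6.1), an iterate of the map defined by the right-hand side is a strict contraction. So $u_n$ exists and is unique.

*The limit is a geodesic.* By (6.1), the function $d(x,u_n(t))$ is subharmonic on $(0,1)$ for this walk, while affine functions are harmonic. The maximum principle gives $d(x,u_n(t))\le\Delta(t+\varepsilon_n)$ for $t\ge0$, and a symmetric bound for $y$. For $r>0$, the function $d(u_n(t),u_n(t+r))$ is subharmonic on $(0,1-r)$, and is at most $\Delta(r+\varepsilon_n)$ elsewhere. So this bound holds everywhere. By properness, $u_n$ converges uniformly along $\omega$ to a constant speed geodesic $u_{xy}$ from $x$ to $y$.

*Convexity at all relative speeds.* Let $u,v$ be two such geodesics, with approximations $u_n,v_n$. We claim that
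$$g(s)=d(u(s),v(\lambda s+c))$$
is convex for all $\lambda,c\in\mathbb R$, on the interval where it is defined. By density and continuity, we may assume that $\lambda=\pm2^a3^b$ with $a,b\in\mathbb Z$. We may also work on a compact interval $I$ on which $s$ and $\lambda s+c$ lie in $(0,1)$.

Suppose that $g$ is not convex. After shrinking $I$, there are an affine function $\ell$ and $\eta>0$ such that $g(s)-\ell(s)+\eta s^2$ attains its maximum only in the interior of $I$. For $\Lambda$ large,
$$\Phi(s,t)=d(u(s),v(t))-\ell(s)+\eta s^2-\Lambda(t-\lambda s-c)^2$$
attains its maximum on $I\times[0,1]$ only in the interior. Define $\Phi_n$ in the same way with $u_n,v_n$, on the grid points of this rectangle. For $\omega$-almost all $n$, it has a maximum at a point $(s,t)$ more than $\varepsilon_n$ from the boundary.

Take $J_1=H_n$, $J_2=\lambda^{-1}H_n$, $J=J_1\cup J_2$ and $w_h=h^{-2}$. Put $\xi_h=h\mathbf 1_{J_1}(h)$ and $\xi'_h=\lambda h\mathbf 1_{J_2}(h)$. Since $\operatorname{bar}$ is unchanged by rescaling, (6.1) applies with $a_h=u_n(s+\xi_h)$ and $a'_h=v_n(t+\xi'_h)$. Linear terms cancel under $h\mapsto-h$, so
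$$0\ \ge\ \sum_{h\in J}h^{-2}\big(\Phi_n(s+\xi_h,t+\xi'_h)-\Phi_n(s,t)\big)\ \ge\ \eta|J_1|-\Lambda\lambda^2|J_1\triangle J_2|.$$
But $|J_1|=2n^2$ and $|J_1\triangle J_2|=O(n)$. This contradiction proves the claim.

Taking $\lambda=1$ and $c=0$ shows that the bicombing $(u_{xy})$ is conical. A reversal or subpath of $u_{xy}$ has convex distance to the line with the same endpoints, so it equals that line. Finally, the construction commutes with the isometries preserving $\sigma$. ∎

### 6.3. A complete counterexample

*Proof of Theorem D(2).* We start from the bigon of [DL, Example 3.5]. It consists of two geodesics $u,v$ of length 1 with common endpoints $x,y$, where
$$d(u(s),v(t))=s+t-2st.$$
For even $n$, let $Y_n$ consist of the points $u(i/n)$ and $v(i/n)$, and let $X_n$ be its injective hull, of diameter 1. Let $\bar u_n:[0,1]\to X_n$ be a geodesic through the points $u(i/n)$.

For $z\in X_n$, the description of the injective hull by extremal functions gives
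$$d(z,u(i/n))=\max_{w\in Y_n}\big(d(u(i/n),w)-d(z,w)\big).$$
This is convex in $i$. So $d(z,\bar u_n(\cdot))$ is within $1/n$ of a convex function.

Consider the finitely supported probability measures on $X_n$, with the 1-Wasserstein metric. At each measure $\mu$ supported on $\bar u_n$, attach a new point $\hat\mu$ by an edge of length $2/n$, and let $t_\mu$ be the mean of the parameter under $\mu$. By the previous paragraph, the map $\delta_z\mapsto z$, $\hat\mu\mapsto\bar u_n(t_\mu)$ is 1-Lipschitz. Since $X_n$ is injective, it has a 1-Lipschitz extension $\rho_n$ to all these measures. Then
$$\sigma_n(z,z',t)=\rho_n\big((1-t)\delta_z+t\delta_{z'}\big)$$
is a conical bicombing on $X_n$. Its lines with endpoints on $\bar u_n$ stay within $2/n$ of $\bar u_n$.

Let $X$ be the set of sequences $(z_n)\in\prod X_n$ such that the distance from $z_n$ to $\bar u_n([0,1])$ tends to $0$, with the supremum metric. It is complete, and $(\sigma_n)$ restricts to a conical bicombing on it.

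Suppose that a straight curve $(c_n)$ in $X$ joins the constant sequences $x$ and $y$. Fix $n$, $z\in X_n$ and a time $t_0$ with $c_n(t_0)\neq z$. Replace the $n$-th coordinate of the curve's position at time $t_0$ by $z$. The distance to this point of $X$ equals $d(z,c_n(t))$ near $t_0$. Thus $d(z,c_n(\cdot))$ is locally convex wherever it is positive, and hence convex. So $c_n$ is straight in $X_n$.

By (R4), $c_n$ is fixed by the isometry of $X_n$ exchanging the points $u(i/n)$ and $v(i/n)$. As $d(u(\frac12),v(\frac12))=\frac12$, we get $d(c_n(\frac12),u(\frac12))\ge\frac14$. On the other hand, $c_n(\frac12)$ is at distance $\frac12$ from $x$. If it is within $\varepsilon$ of $\bar u_n$, it is therefore within $2\varepsilon$ of $u(\frac12)$. So it stays at distance at least $\frac18$ from $\bar u_n$ for all $n$, contradicting the definition of $X$. ∎

## 7. Applications

By uniqueness, the local bicombings of a locally CUB complex agree on overlaps of sufficiently small balls. So (R2) and Proposition 1.1 give a global criterion.

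**Corollary 7.1.** *A complete, simply connected complex of type A or C is CUB if and only if it satisfies the conditions of Theorem A or Theorem B, respectively.*

In dimension 2, the type A norm is the hexagonal norm, and it does not depend on the cyclic orders. Conditions (A1)–(A4) then say that links have girth at least 6.

**Corollary 7.2.** *A simply connected simplicial 2-complex with the hexagonal norm is CUB if and only if it is systolic.*

Theorem D and (R1) remove the assumption of finite combinatorial dimension from the existence result of [DL] for injective spaces.

**Corollary 7.3.** *Every proper injective metric space has a convex bicombing invariant under its isometry group.*

The space constructed in Theorem D(2) is not claimed to be injective. We do not know whether every injective space, proper or not, has a convex bicombing.
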